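# A short proof of Wintenberger's exponential inequality for Markov chains, with a corrected constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Wintenberger's self-normalized exponential inequality for unbounded functions of a Markov chain under drift and minorization conditions. It uses one scalar inequality, a 2×2 matrix and successive conditioning. The constant $K$ printed in the original theorem is not valid for all parameters, and we give a counterexample. Our constant is always valid. It is at most $K$ whenever the minorization constant on $\{V\le R\}$ is at most $\min\{1/2,\,1-1/R\}$.

## 1. Statement and previous work

Let $P$ be a Markov kernel on a measurable space $E$, and let $V:E\to[1,\infty)$ be measurable. Assume that, for a probability measure $\nu$ and positive constants $\beta,b,R,c$,

$$
PV\le\beta V+b,\qquad P(x,\cdot)\ge c\,\nu\ \text{ if }V(x)\le R,\qquad \bar\beta:=\beta+\frac{2b}{1+R}<1. \tag{1}
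$$

Let $X_1,\dots,X_n$ be the chain with kernel $P$ and $X_1\sim\mu$. The choice $\mu=P(x,\cdot)$ gives the chain started at $X_0=x$, and an invariant $\mu$ gives the stationary chain. Put

$$
Q_1=V^2(X_1)+\mu V^2,\qquad Q_k=V^2(X_k)+PV^2(X_{k-1})\quad(k\ge2).
$$

As in [W], these second moments are taken to be finite. Let $f:E^n\to\mathbb R$ be measurable and satisfy, for constants $L_k\ge0$,

$$
|f(x)-f(y)|\le L_k\big(V(x_k)+V(y_k)\big)\quad\text{if $x,y$ differ only in coordinate $k$.} \tag{2}
$$

Writing $f$ also for $f(X_1,\dots,X_n)$, the inequality in question is

$$
\mathbb E\exp\Big(\lambda(f-\mathbb Ef)-\frac{\lambda^2}{2}\sum_{k=1}^n\Big(\sum_{j=k}^n\gamma_{j-k}L_j\Big)^2Q_k\Big)\le1 . \tag{3}
$$

**The original statement** [W, Theorem 2.1]. *Assume (1), with $E$ countably generated. Assume also that every sublevel set of $V$ satisfies the minorization with some positive constant. Then there are $\gamma_k\ge0$, $k\ge0$, with*

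$$
\sum_{k\ge1}\gamma_k\le K:=\frac{1+\bar\beta\,((R-1)/c-R)}{1-\bar\beta},
$$

*such that (3) holds for all $f$ satisfying (2) and all real $\lambda$, from every starting point and in the stationary case.*

We follow the arXiv text, correcting the misprinted index $k-j$ to $j-k$. The statement puts no bound on $\gamma_0$. The proof and applications in [W] use the stronger bound $\sum_{k\ge0}\gamma_k\le K$.

### Previous work

The only proof I know is the one in [W]. It couples two copies of the chain and applies Nummelin splitting and Dynkin's formula. It then uses a weak transport estimate from [W2], a refinement of Marton's inequality, the chain rule for entropy, and Kantorovich duality.

Related results do not contain (3). Bounded differences are treated in [DG, HLMV], and unbounded additive functionals in [AB]. The recent short proof in [Ka] concerns bounded sums under an $L^2$ spectral gap. The self-normalized bounds in [BA] concern sums of bounded functions of regenerative processes.

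### Results

**Theorem 1.** *Assume only (1). There are $\gamma_k\ge0$, depending only on $\beta,b,R,c$, with $\gamma_0=1$ and*

$$
\sum_{k\ge0}\gamma_k\le K_*:=\frac1{1-\bar\beta}\max\Big\{1,\ \frac{b\,(R-1)}{c\,(R+1)}\Big\},
$$

*such that (3) holds for all $n$, $\mu$, $f$ as above and all real $\lambda$. It holds even with $9\lambda^2/32$ in place of $\lambda^2/2$. Moreover, $K_*\le K$ if $c\le\min\{1/2,\,1-1/R\}$.*

In that range we recover the original theorem in its stronger form, with $\gamma_0$ included in the sum. A minorization constant can always be decreased. So the original theorem holds for every chain once $c$ is replaced by $\min\{c,\,1/2,\,1-1/R\}$ in the formula for $K$.

Some correction is unavoidable. The next result describes when the original statement is true word for word. It is not needed for Theorem 1.

**Theorem 2.**

*(a) The original statement is true if $K>\frac34\cdot\frac{\beta}{1-\beta}$. This condition holds whenever $c\le 8/11$ or $c\le1-1/R$.*

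*(b) Let $\beta,b,R,c>0$ satisfy $b\ge1-\beta$, $c\le1$ and $\bar\beta<1$. If $K<\frac1{\sqrt2}\cdot\frac\beta{1-\beta}$, the original statement is false for some chain with these parameters.*

For example, $\beta=3/4$, $b=1/4$, $R=2$, $c=11/12$ give $K=2<3/\sqrt2$, so (b) applies. I do not decide whether the printed constant is valid between the two thresholds. Theorem 1 applies there with $K_*$.

### What is new and what is borrowed

The proof in Section 2, the constant $K_*$ and Theorem 2 are new to my knowledge. The proof needs no coupling, stopping time, transport inequality or entropy. It treats the stationary and non-stationary cases together.

Four ideas are borrowed, and everything we need from them is proved below.

- The centring (4) and the subtraction of $c\nu$ follow Hairer and Mattingly [HM].
- The scalar inequality in Lemma 3 is due to Bercu and Touati [BT].
- Backward induction on Lipschitz bounds along McDiarmid's martingale is used by Dedecker and Fan [DF].
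- I recall the iteration of a 2×2 matrix for a pair of norms from the work of Mischler and coauthors on Harris's theorem; see [FGM].

Using the contraction theorem of [HM] directly would give a constant of order $c^{-2}$ as $c\to0$. Tracking two numbers gives the order $c^{-1}$ required by $K$.

## 2. Proof of Theorem 1

For a measurable $w\ge0$, call a measurable function $g$ *$w$-Lipschitz* if $|g(x)-g(y)|\le w(x)+w(y)$ for all $x,y$. In that case $m=\sup(g-w)$ satisfies $g-w\le m\le g+w$. Hence

$$
\text{after subtracting a constant from } g,\text{ we may assume } |g|\le w. \tag{4}
$$

Put $a=9/16$.

**Lemma 3.** *If $g$ is $w$-Lipschitz and $\rho$ is a probability measure with $\rho w^2<\infty$, then*

$$
\int\exp\Big(g-\rho g-\frac a2\,(w^2+\rho w^2)\Big)\,d\rho\le1 .
$$

*Proof.* The polynomial $q(u)=1+u+au^2/2$ is positive. The function $\log q(u)-u+au^2/2$ vanishes at $0$, and its derivative $u(au+\frac12)^2/(2q(u))$ has the sign of $u$. So $e^{u-au^2/2}\le q(u)$ for all real $u$. Assuming $|g|\le w$ by (4), we get

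$$
\int e^{g-aw^2/2}\,d\rho\le\int q(g)\,d\rho\le1+\rho g+\tfrac a2\rho w^2\le e^{\rho g+\frac a2\rho w^2}.\qquad\square
$$

Next put

$$
U=V-1,\qquad r=\frac{R-1}2,\qquad d=b+\beta-1,\qquad M=\begin{pmatrix}\beta&c/r\\ d&1-c\end{pmatrix},
$$

so that $PU\le\beta U+d$. Taking infima in the drift condition and using $\bar\beta<1$ gives

$$
1\le\inf V\le \frac b{1-\beta}<\frac{R+1}2 .
$$

Thus $d\ge0$ and $r>0$. Also $\{V\le R\}$ is nonempty, so $c\le1$. Hence $M$ has nonnegative entries.

For $s,t\ge0$, say that $g$ has *type* $(s,t)$ if it is $(sU+t)$-Lipschitz. We regard types as column vectors.

**Lemma 4.** *If $g$ has type $\tau$, then $Pg$ has type $M\tau$.*

*Proof.* Let $\tau=(s,t)$ and assume $|g|\le w:=sU+t$. Fix $x,y$ and put $u=(U(x)+U(y))/2$. We always have $|Pg(x)-Pg(y)|\le Pw(x)+Pw(y)$.

If $u\le r$, then $V(x),V(y)\le R$. We can then subtract $c\nu$ from both $P(x,\cdot)$ and $P(y,\cdot)$ and keep nonnegative measures. This improves the bound by $2c\,\nu w\ge2ct$. Since $\mathbf 1_{\{u\le r\}}\ge1-u/r$, in all cases

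$$
\tfrac12|Pg(x)-Pg(y)|\le s(\beta u+d)+t-ct\Big(1-\frac ur\Big)=\Big(\beta s+\frac cr\,t\Big)u+\big(ds+(1-c)t\big).\qquad\square
$$

Define

$$
(s_k,t_k)=M^k(1,1),\qquad \gamma_k=\max\{s_k,t_k\}.
$$

**The inequality.** Replacing $f$ by $\lambda f$ and $L_k$ by $|\lambda|L_k$, we may take $\lambda=1$. Set $f_n=f$ and

$$
f_k(x_1,\dots,x_k)=\int f_{k+1}(x_1,\dots,x_k,z)\,P(x_k,dz)\quad(1\le k<n),\qquad f_0=\mu f_1=\mathbb Ef .
$$

The integrals are finite by the drift condition, since (2) bounds $|f|$ by a multiple of $\sum_iV(x_i)$.

We claim that, as a function of its last variable, $f_k$ has type

$$
\tau_k=\sum_{j=k}^nL_j\,(s_{j-k},t_{j-k}). \tag{5}
$$

For $k=n$ this is (2). For $k<n$, fix $x_1,\dots,x_{k-1}$ and omit them from the notation. Given $x,y$, put $g=f_{k+1}(y,\cdot)$. Then

$$
f_k(x)-f_k(y)=\int\big[f_{k+1}(x,z)-f_{k+1}(y,z)\big]P(x,dz)+\big(Pg(x)-Pg(y)\big).
$$

The two terms of the integrand are averages of $f$ against the same measure, the law of the future started from $z$. By (2), their difference is at most $L_k(V(x)+V(y))$ in absolute value. By backward induction and Lemma 4, $Pg$ has type $M\tau_{k+1}$. So $f_k$ has type $L_k(1,1)+M\tau_{k+1}=\tau_k$, proving (5).

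Since $sU+t\le\max\{s,t\}V$, the function $f_k$ is $\ell_kV$-Lipschitz in its last variable, where $\ell_k=\sum_{j=k}^n\gamma_{j-k}L_j$. Apply Lemma 3 with $\rho=P(X_{k-1},\cdot)$, or with $\rho=\mu$ if $k=1$. It shows that

$$
Z_k=\exp\Big(f_k(X_1,\dots,X_k)-f_{k-1}(X_1,\dots,X_{k-1})-\frac a2\,\ell_k^2Q_k\Big)
$$

satisfies $\mathbb E[Z_k\mid X_1,\dots,X_{k-1}]\le1$. Hence $\mathbb E[Z_1\cdots Z_n]\le1$. This is (3) with $a/2=9/32$ in place of $1/2$.

**The sum of the coefficients.** By the Cayley–Hamilton theorem, $M^k=p_kM+p_k'I$ for some scalars $p_k,p_k'$. Comparing upper right entries gives $p_k\ge0$. So $s_k-t_k=p_k(s_1-t_1)$ never changes sign, and

$$
\sum_{k\ge0}\gamma_k=\max\{S,T\},\qquad S:=\sum_{k\ge0}s_k,\quad T:=\sum_{k\ge0}t_k .
$$

The definitions give

$$
r(1-\beta)-d=(r+1)(1-\bar\beta). \tag{6}
$$

The recursion $(s_{k+1},t_{k+1})=M(s_k,t_k)$ therefore yields

$$
(r+1)(1-\bar\beta)\,s_k=(rs_k+t_k)-(rs_{k+1}+t_{k+1}),\qquad c\,t_k=(t_k-t_{k+1})+d\,s_k .
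$$

Summing over $k$ and telescoping, we obtain

$$
S\le\frac1{1-\bar\beta},\qquad cT\le1+\frac d{1-\bar\beta}=\frac{b\,(R-1)}{(R+1)(1-\bar\beta)} . \tag{7}
$$

Thus $\sum_{k\ge0}\gamma_k\le K_*$.

**Comparison with $K$.** Rewrite the printed constant as

$$
K=1+\frac{\bar\beta D}{1-\bar\beta},\qquad D=\frac{(R-1)(1-c)}c . \tag{8}
$$

If $c\le1-1/R$, then $D\ge1$, so $K\ge1/(1-\bar\beta)$. If $c\le1/2$, then

$$
\bar\beta D\ge\frac{2b}{R+1}\cdot\frac{R-1}{2c}=\frac{b\,(R-1)}{c\,(R+1)} .
$$

When both conditions hold, $K\ge K_*$. This completes the proof of Theorem 1. $\square$

## 3. The printed constant: proof of Theorem 2

### Part (a)

The idea is that the unconstrained coefficient $\gamma_0$ can absorb the second component of the types.

The original hypotheses give a minorization at every level $R'$. Also $\bar\beta':=\beta+2b/(1+R')$ decreases to $\beta$ as $R'\to\infty$. So we can choose $R'$ large and $\eta>0$ small such that $\bar\beta'<1$ and

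$$
\theta\,\frac{\bar\beta'}{1-\bar\beta'}\le K,\qquad\text{where }\theta=\tfrac34\sqrt{1+\eta}.
$$

Run Section 2 at level $R'$, again with $\lambda=1$, and write $\tau_k=(A_k,B_k)$. By (5), $f_k$ is $w_k$-Lipschitz in its last variable, with $w_k=A_kV+B_k$. We have

$$
a\,w_k^2\le\theta^2A_k^2V^2+a(1+\eta^{-1})B_k^2 .
$$

By Cauchy–Schwarz, $B_k^2\le T\sum_{j\ge k}t_{j-k}L_j^2$. Therefore $\sum_kB_k^2\le T^2\sum_kL_k^2$.

Use Lemma 3 with $w_k$ in place of $\ell_kV$, and multiply as before. This gives $\mathbb E\exp(f-\mathbb Ef-\Pi/2)\le1$, where

$$
\Pi=\sum_k\big(\theta^2A_k^2Q_k+2C^2L_k^2\big),\qquad C=T\sqrt{a(1+\eta^{-1})}.
$$

Since $Q_k\ge2$, we have $\Pi\le\sum_k(\theta A_k+CL_k)^2Q_k$. So (3) holds with $\gamma_0=\theta+C$ and $\gamma_k=\theta s_k$ for $k\ge1$. By (7) at level $R'$,

$$
\sum_{k\ge1}\gamma_k=\theta(S-1)\le K .
$$

It remains to check the two sufficient conditions, now at the original level $R$. If $c\le1-1/R$, then $K\ge1/(1-\bar\beta)>\beta/(1-\beta)$. For the other condition, (6) and $d\ge0$ give

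$$
\frac{R-1}{1-\bar\beta}\ge\frac{R+1}{1-\beta}>\frac2{1-\beta}.
$$

If $c\le8/11$, then $(1-c)/c\ge3/8$, and (8) gives $K>\frac34\cdot\frac\beta{1-\beta}$. $\square$

### Part (b)

The assumptions force $R>1$. Let $E$ be the disjoint union of $[1,\infty)$ and $(R,\infty)\times(0,\frac12]$, with its Borel sets. Define $V$ and $P$ as follows.

- For $x\in[1,\infty)$, let $V(x)=x$. If $\beta x\le R$, the chain moves from $x$ to $1$. Otherwise it moves to $1$ with probability $1/x$ and to $\beta x$ with probability $1-1/x$.
- Let $V(y,\varepsilon)=y/\beta$. From $(y,\varepsilon)$ the chain moves to $y$ with probability $\varepsilon$ and to $1$ otherwise.

At states that move to $1$ surely, $PV=1\le\beta+b\le\beta V+b$. At all other states, $PV\le\beta V$. The minorization holds with $\nu=\delta_1$. Its constant is $1\ge c$ on $\{V\le R\}$, and $\min\{1/2,1/R'\}$ on any $\{V\le R'\}$. Finally, $PV^2$ is finite. So all the original hypotheses hold.

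Suppose (3) holds for a sequence $(\gamma_k)$, from every starting point. Fix $m\ge1$ and take

$$
n=m+1,\qquad f=-V(X_n),\qquad L_n=1,\qquad L_k=0\quad(k<n).
$$

If the $L_k$ are required to be positive, as in [W], let them decrease to $0$ in (3).

Start at $(y,\varepsilon)$ and take $\lambda=2/(\beta^my)$. As $y\to\infty$,

$$
\mathbb EV(X_n)=\varepsilon\beta^my+O(1).
$$

With probability $1-\varepsilon$ we have $X_1=\dots=X_n=1$. On this event $Q_1=\varepsilon y^2+O(1)$, and $Q_k=2$ for $k\ge2$. Keep only this event in (3) and let $y\to\infty$. This gives

$$
(1-\varepsilon)\exp\Big(2\varepsilon-2\varepsilon\,\frac{\gamma_m^2}{\beta^{2m}}\Big)\le1 .
$$

Take logarithms, divide by $\varepsilon$, and let $\varepsilon\to0$. We obtain $\gamma_m\ge\beta^m/\sqrt2$. Hence, whatever the value of $\gamma_0$,

$$
\sum_{m\ge1}\gamma_m\ge\frac{\beta}{\sqrt2\,(1-\beta)}>K.\qquad\square
$$

**Remark.** At least two steps in the derivation of $K$ in [W] are unjustified. First, the additive term $2\bar\beta((R-1)/c-R)$ is absorbed using $V(x)+V(x')\ge2$. This requires the term to be nonnegative, that is, $c\le1-1/R$. Second, the coupling argument bounds a sum over time for each pair of starting points. The coefficients $\gamma_k$ require the supremum over pairs to be taken before summing. Lemma 4 avoids this exchange because it gives a uniform bound at each step.
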